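\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Edge universality for Jacobi ensembles]
{Random projections and Jacobi ensembles:\\ a short proof of universality at the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short real-variable proof of Collins's theorem that the kernel of a
Jacobi unitary ensemble with growing parameters tends to the Airy kernel at a
soft edge and to the Bessel kernel at a hard edge. The errors are $O(n^{-1/3})$
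and $O(n^{-1})$, and the first becomes $O(n^{-2/3})$ after recentering. At the
soft edge the differential equation determines the limit up to a constant,
and we read off the constant from the reproducing property of the kernel at two
zeros of the Jacobi polynomial.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\pi$ and $\tilde\pi$ be independent, uniformly distributed orthogonal
projections of $\mathbb C^N$, of ranks $n$ and $n+b$, where $N=2n+a+b$ and
$a,b\ge0$. The matrix $\pi\tilde\pi\pi$ is the basic finite-dimensional model of
compression by a free projection. Collins \cite{Col} identified it with a Jacobi
ensemble. After the map $\lambda\mapsto2\lambda-1$, its $n$ nontrivial
eigenvalues form a determinantal point process with kernel
\[
K_n(x,y)=\sqrt{w(x)w(y)}\sum_{k=0}^{n-1}p_k(x)p_k(y),\qquad
w(x)=(1-x)^a(1+x)^b,
\]
where the $p_k$ are the orthonormal polynomials of $w$ on $[-1,1]$. This kernel
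makes sense for all real $a,b\geq0$, which may depend on $n$. Free probability
places the edges of the spectrum at
\begin{equation}\label{edges}
\tilde r=\frac{b^2-a^2-4\Delta}{N^2},\qquad
\tilde s=\frac{b^2-a^2+4\Delta}{N^2},
\end{equation}
where $\Delta=\sqrt{n(n+a)(n+b)(n+a+b)}$.

The main theorems of \cite{Col}, Theorems 4.16 and 4.18, describe $K_n$ near the
edges in terms of the Airy and Bessel kernels
\begin{align*}
K_{\Ai}(u,v)&=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v},\\
F_b(u,v)&=\frac{J_b(\sqrt u)\sqrt vJ_b'(\sqrt v)-\sqrt uJ_b'(\sqrt u)J_b(\sqrt v)}{2(u-v)},
\end{align*}
with errors $O(n^{-1/3+\varepsilon})$ and $O(n^{-1})$. We reprove them in
Theorems \ref{airy} and \ref{bessel}, which give the following.

\begin{theorem*}\leavevmode
\begin{itemize}
\item Suppose that $a/n$ stays in a compact subset of $(0,\infty)$ and that $b/n$
is bounded. Put $\tilde h=(2\Delta/(1-\tilde s^2)^2)^{1/3}$. Uniformly for $u,v$ in
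compact subsets of $\mathbb R$,
\[
\frac1{\tilde h}K_n\Big(\tilde s+\frac u{\tilde h},\tilde s+\frac v{\tilde h}\Big)
=K_{\Ai}(u,v)+O(n^{-2/3}).
\]
With the center and scale of \cite[Theorem 4.16]{Col}, the error is $O(n^{-1/3})$.
\item Fix $b\ge0$ and put $H=2n(n+a)$. Uniformly for all $a\ge0$ and for $u,v$ in
compact subsets of $[0,\infty)$,
\[
\frac1HK_n\Big(-1+\frac uH,-1+\frac vH\Big)=F_b(u,v)+O(n^{-1}).
\]
\end{itemize}
\end{theorem*}

The difficulty lies at the soft edge. The Jacobi differential equation suggests
that $\sqrt w\,p_n$ is locally close to a multiple of $\Ai$, but a linear equation
cannot say which multiple. Collins takes the constant from the asymptotics of
Chen and Ismail \cite{CI}, and compares power series in degrees $n$ and $n-1$.
Johnstone \cite{Joh}, whose proof is the closest to ours, obtains the rate
$n^{-2/3}$ through the Liouville--Green transformation and Olver's error bounds,
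and computes the constant by matching at $x=1$. Didier, Gkogkou, Lopez Santander
and McLaughlin \cite{DGLM} recently gave a Riemann--Hilbert proof. That method
had been applied to hard edges with fixed parameters in \cite{KV}.

Two operator methods avoid polynomial asymptotics, but do not give the statement
above. Holcomb and Moreno Flores \cite{HM} prove convergence in law from a
tridiagonal model. Bornemann \cite{Bor} has a very short proof of strong operator
convergence, and points out that it gives neither pointwise convergence of the
kernels nor convergence of gap probabilities.

Our observation is that the constant need not be computed. Both $K_n$ and
$K_{\Ai}$ are projection kernels, and a nonzero multiple of a projection is a
projection only if the factor is $1$. To make this argument local, we test the
reproducing property at two zeros of $p_n$ near the edge. The resulting integrand
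is $O(u^{-4})$ on the Airy scale, so a crude approximation of $p_n$ is enough to
pass to the limit, with the rate $n^{-2/3}$. The soft edge then needs no saddle
point, no Liouville--Green transformation, no Stirling formula and no explicit
value of a Jacobi polynomial.

The identities involved are classical, and the use of reproducing properties in
universality proofs comes from work of Lubinsky and of Levin and Lubinsky. In
particular, \cite{LL2} reduces soft edge universality for general weights to
asymptotics on the diagonal. We have not seen these identities used to fix the
constant, and this use is the contribution of the paper.

Part \ref{exact} recalls the matrix model and proves the exact formulas we need.
Part \ref{local} treats the two edges. Part \ref{concl} applies the same argument
in the bulk.

\section{From random projections to the Jacobi kernel.}\label{exact}

\subsection{The matrix model.}

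For completeness we recall \cite[Theorem 2.2]{Col}, with the standard Gaussian
proof (compare \cite{For}). The later proofs do not depend on it.

\begin{proposition}
Let $n,m\le N$. The upper left $n\times n$ corner of a uniform projection of rank
$m$ in $\mathbb C^N$ has the law of $J=S^{-1/2}XS^{-1/2}$, where $S=X+X'$ and
$X,X'$ are independent $n\times n$ complex Wishart matrices with $m$ and $N-m$
degrees of freedom. If $b=m-n$ and $a=N-m-n$ are nonnegative, then $J$ has density
proportional to $\det(1-J)^a\det(J)^b$ on $\{0\le J\le1\}$.
\end{proposition}

\begin{proof}
Let $Z$ be an $n\times N$ standard complex Gaussian matrix and $P$ a coordinate
projection of rank $m$. Take $X=ZPZ^*$ and $X'=Z(1-P)Z^*$. The matrix $V=S^{-1/2}Z$
has orthonormal rows, and its law is invariant under right multiplication by
unitaries. So it is distributed as the first $n$ rows of a Haar unitary, and
$J=VPV^*$ is distributed as the corner. If $a,b\ge0$, the density of $(X,X')$ is
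proportional to
\[
\det(X)^b\det(X')^ae^{-\Tr S}=\det(J)^b\det(1-J)^a\cdot\det(S)^{a+b}e^{-\Tr S},
\]
and the Jacobian of $(X,X')\mapsto(J,S)$ depends only on $S$.
\end{proof}

\subsection{The kernel in terms of one polynomial.}

Write
\[
\sigma(x)=1-x^2,\qquad\kappa=N+1,\qquad p=p_n,\qquad\varphi=\sqrt w\,p.
\]
The Jacobi differential equation \cite[(4.24.1)]{Sze} has the equivalent forms
\begin{equation}\label{ode}
(\sqrt\sigma\,\varphi)''=\frac R{\sigma^2}\,\sqrt\sigma\,\varphi,\qquad
\sigma(\sigma\varphi')'=(R+1)\varphi,
\end{equation}
where $R=R_0-N\sigma/2-1$ and
\[
R_0(x)=\frac{a^2(1+x)+b^2(1-x)}2-\frac{N^2}4\sigma(x)
=\frac{N^2}4(x-\tilde r)(x-\tilde s).
\]

For two functions $f,g$ put
\[
[f,g](x,y)=\frac{f(x)g(y)-g(x)f(y)}{x-y},
\]
with the value $f'g-g'f$ on the diagonal. This bracket is bilinear, $[f,f]=0$, and
$[f,xf](x,y)=-f(x)f(y)$. On any interval the mean value theorem gives
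\begin{equation}\label{bracket}
|[f,g](x,y)|\le2\|f\|_{C^1}\|g\|_{C^1},
\end{equation}
so the diagonal will need no separate treatment.

\begin{lemma}\label{kernel}
One has
\begin{align}
\kappa K_n(x,y)&=\sqrt{w(x)w(y)}\,\big([p,\sigma p'](x,y)-np(x)p(y)\big)\label{Kp}\\
&=[\varphi,\sigma\varphi'](x,y)-\tfrac N2\varphi(x)\varphi(y).\label{Kphi}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ be the leading coefficient of $p_{n-1}$ divided by that of $p$. The
polynomial $\sigma p'+nxp$ has degree at most $n$. For $k<n$, integration by parts
gives
\[
\int_{-1}^1(\sigma p'+nxp)p_kw
=\int_{-1}^1p\,\big(-\sigma p_k'+((n+a+b+2)x+a-b)p_k\big)w.
\]
By orthogonality this is $0$ for $k<n-1$ and $\kappa\gamma$ for $k=n-1$. Hence
$\kappa\gamma p_{n-1}$ differs from $\sigma p'+nxp$ by a multiple of $p$. The
Christoffel--Darboux formula $K_n=\gamma\sqrt{w(x)w(y)}\,[p,p_{n-1}]$ now gives
\eqref{Kp}. For \eqref{Kphi}, use
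$\sigma\varphi'=\sqrt w\,\big(\sigma p'+\frac12(b-a-(a+b)x)p\big)$.
\end{proof}

\subsection{The reproducing property at two zeros.}

We use the following standard facts about Airy functions \cite[\S10.4]{AS}. The
functions $\Ai$ and $\Bi$ solve $f''=uf$, with $\Ai\Bi'-\Ai'\Bi=1/\pi$. The
function $\Ai$ has Fourier transform $e^{i\xi^3/3}$, and it has infinitely many real
zeros, all simple. With $\jp u=1+|u|$ and $\zeta(u)=\frac23\max(u,0)^{3/2}$, one has
on $\mathbb R$
\begin{equation}\label{airybounds}
\begin{gathered}
|\Ai(u)|\le C\jp u^{-1/4}e^{-\zeta(u)},\qquad
|\Ai'(u)|\le C\jp u^{1/4}e^{-\zeta(u)},\\
|\Bi(u)|\le C\jp u^{-1/4}e^{\zeta(u)}.
\end{gathered}
\end{equation}
Differentiating $K_{\Ai}(u+t,v+t)$ in $t$ gives the formula of \cite{TW},
\begin{equation}\label{airyint}
K_{\Ai}(u,v)=\int_0^\infty\Ai(u+t)\Ai(v+t)\,dt.
\end{equation}

The first identity below restates the classical formula for the Gauss--Jacobi
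quadrature weights \cite[\S15.3]{Sze}. For its Airy analogue see also \cite{LL1}.

\begin{lemma}\label{zeros}
If $z_1\ne z_2$ are zeros of $p$ and $\omega_1\ne\omega_2$ are zeros of $\Ai$, then
\begin{align}
\int_{-1}^1\varphi(x)^2\Big(\frac1{x-z_1}-\frac1{x-z_2}\Big)^2dx
&=\frac\kappa{\sigma(z_1)}+\frac\kappa{\sigma(z_2)},\label{two}\\
\int_{\mathbb R}\Ai(u)^2\Big(\frac1{u-\omega_1}-\frac1{u-\omega_2}\Big)^2du&=2.
\label{twoairy}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Kphi}, $\kappa K_n(x,z_j)=\sigma(z_j)\varphi'(z_j)\varphi(x)/(x-z_j)$. The
identity $\int K_n(x,z_i)K_n(x,z_j)\,dx=K_n(z_i,z_j)$ therefore says that the functions
$\varphi(x)/(x-z_j)$ are orthogonal, with squared norms $\kappa/\sigma(z_j)$.

The map $f\mapsto\int\Ai(\cdot+t)f(t)\,dt$ is an isometry of $L^2(\mathbb R)$, by
Plancherel's theorem. So \eqref{airyint} gives
$\int K_{\Ai}(u,\omega_i)K_{\Ai}(u,\omega_j)\,du=K_{\Ai}(\omega_i,\omega_j)$. Since
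$K_{\Ai}(u,\omega_j)=\Ai'(\omega_j)\Ai(u)/(u-\omega_j)$, the functions
$\Ai(u)/(u-\omega_j)$ are orthonormal.
\end{proof}

\section{Local asymptotics at the edges.}\label{local}

\subsection{The soft edge.}

\begin{assumption}\label{soft}
The ratio $a/n$ stays in a compact subset of $(0,\infty)$, and $b/n$ in a compact
subset of $[0,\infty)$.
\end{assumption}

Throughout this subsection $n$ is large. Constants depend only on these two sets
and, in local statements, on the compact range of $u$ and $v$.

\subsubsection{Rescaling the equation.}

Since $R_0(1)=a^2$, $R_0(-1)=b^2$ and $|\tilde r+\tilde s|<2$, both roots of $R_0$
lie in $[-1,1]$. The quantities $\tilde s-\tilde r=8\Delta/N^2$ and
$(1-\tilde r)(1-\tilde s)=4a^2/N^2$ are bounded away from $0$, so $\tilde s$ stays
away from $\pm1$. Let $s$ be the larger root of the quadratic $R$, and put
$h=(R'(s)/\sigma(s)^2)^{1/3}$. These are the center and scale of
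\cite[Theorem 4.16]{Col}. The coefficients of $(R-R_0)/N^2$ are $O(1/n)$, and
$R_0'(\tilde s)=2\Delta$. Thus
\begin{equation}\label{scale}
s=\tilde s+O(n^{-1}),\qquad h=\tilde h\,(1+O(n^{-1}))\asymp n^{2/3}.
\end{equation}

For $x=s+u/h$ set
\begin{equation}\label{defY}
Y(u)=\sqrt{h\sigma(x)/\kappa}\;\varphi(x),\qquad q(u)=\frac{R(x)}{h^2\sigma(x)^2}.
\end{equation}
Then $Y''=qY$ by \eqref{ode}, with $q(0)=0$, $q'(0)=1$, and $q>0$ on $(0,h(1-s))$.
While $x$ stays away from $\pm1$ we have $q''=O(n^2/h^4)=O(1/h)$. We can therefore fix
a small $\varepsilon>0$ such that, with $T=\varepsilon h$,
\begin{equation}\label{window}
q'(u)\ge\tfrac12,\qquad q(u)=u+O\Big(\frac{u^2}h\Big),\qquad
\frac{\sigma(s)}{\sigma(x)}=1+O\Big(\frac{|u|}h\Big)\qquad(|u|\le T).
\end{equation}

\subsubsection{The limit up to a constant.}

\begin{lemma}\label{shape}
There is a real number $c=c_n\ne0$ such that $f=Y/c$ satisfies
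\[
f(u)=O(1),\qquad f(u)=\Ai(u)+O(\jp u^{5/2}/h)\qquad(|u|\le T),
\]
and $f=\Ai+O(1/h)$ in $C^2$ on every compact interval.
\end{lemma}

\begin{proof}
Let $M=\max_{[-1,0]}(|Y|+|Y'|)>0$. We first bound $Y$ by monotonicity, as in
\cite[Lemma 4.11]{Col} on the right and by Sonin's argument \cite[\S7.31]{Sze} on the
left. On $[0,h(1-s))$ we have $(Y^2)''=2Y'^2+2qY^2\ge0$, and $Y^2$ tends to $0$ at the
right endpoint. So $Y^2$ decreases there, and so does $Y'^2$, because
$(Y'^2)'=q\,(Y^2)'$. On $[-T,-1]$ we have $q\le-\frac12$, and $E=Y^2-Y'^2/q$ satisfies
$E'=q'Y'^2/q^2\ge0$. Hence $Y^2\le E\le E(-1)\le2M^2$ there. Altogether,
\[
|Y|\le2M\ \text{ on }[-T,T],\qquad|Y'(T)|\le M.
\]

Now vary the constants. With $\mu=\pi(Y\Bi'-Y'\Bi)$ and $\nu=\pi(Y'\Ai-Y\Ai')$,
\begin{gather*}
Y=\mu\Ai+\nu\Bi,\qquad Y'=\mu\Ai'+\nu\Bi',\\
\mu'=-\pi(q-u)Y\Bi,\qquad\nu'=\pi(q-u)Y\Ai.
\end{gather*}
Here $(q-u)Y=O(Mu^2/h)$. Also $\nu(T)=O(Mh^{-1}T^{5/4}e^{-\zeta(T)})$, by
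\eqref{airybounds} and $T=\varepsilon h$. Put $c=\mu(0)$. Integrating $\mu'$ from $0$
and $\nu'$ from $T$, and using \eqref{airybounds}, we get for $|u|\le T$
\[
|\mu(u)-c|\le\frac{CM}h\jp u^{11/4}e^{\zeta(u)},\qquad
|\nu(u)|\le\frac{CM}h\jp u^{11/4}e^{-\zeta(u)}.
\]
The second bound uses that both $\int_u^\infty\jp t^{7/4}e^{-\zeta(t)}dt$ and
$\sup_{t\ge u}\jp t^{5/4}e^{-\zeta(t)}$ are $O(\jp u^{11/4}e^{-\zeta(u)})$.

It follows that $Y-c\Ai=O(M\jp u^{5/2}/h)$ on $[-T,T]$. On compact intervals we also get
$Y'-c\Ai'=O(M/h)$ and, from $Y''=qY$, $Y''-c\Ai''=O(M/h)$. On $[-1,0]$ these estimates
give $M\le C|c|+CM/h$. So $M=O(|c|)$, and we may divide by $c$.
\end{proof}

\subsubsection{The constant.}

\begin{lemma}\label{constant}
One has $c^2=1+O(1/h)$.
\end{lemma}

\begin{proof}
Fix two zeros $\omega_1\ne\omega_2$ of $\Ai$. They are simple, so $f$ has zeros
$u_j=\omega_j+O(1/h)$, and $z_j=s+u_j/h$ are zeros of $p$. Put
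\[
\rho_n(u)=\frac1{u-u_1}-\frac1{u-u_2}=\frac{u_1-u_2}{(u-u_1)(u-u_2)},
\]
and define $\rho$ in the same way from $\omega_1,\omega_2$. Since $\int\varphi^2=1$, the
region $|x-s|>\varepsilon$ contributes $O(1)$ to \eqref{two}. Multiplying \eqref{two} by
$\sigma(s)/\kappa$ and substituting $x=s+u/h$, we find
\begin{equation}\label{key}
c^2\int_{-T}^T(f\rho_n)^2\,\frac{\sigma(s)}{\sigma(x)}\,du=2+O(1/h).
\end{equation}

Let $I$ be a fixed compact interval with $\omega_1,\omega_2$ in its interior. On $I$,
\[
\frac{f(u)}{u-u_j}=\int_0^1f'(u_j+t(u-u_j))\,dt=\frac{\Ai(u)}{u-\omega_j}+O(1/h).
\]
Outside $I$ we have $\rho_n=\rho\,(1+O(1/h))$ and $\rho=O(\jp u^{-2})$. By Lemma
\ref{shape}, the functions $f\rho_n$ and $\rho\Ai$ are therefore $O(\jp u^{-2})$ on
$[-T,T]$, and they differ by $O(\jp u^{1/2}/h)$. Together with \eqref{window}, this shows
that the integrand in \eqref{key} is
\[
(\rho\Ai)^2+O(\jp u^{-3/2}/h).
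\]
The error integrates to $O(1/h)$, and $\int_{|u|>T}(\rho\Ai)^2=O(T^{-3})$. By
\eqref{twoairy}, the integral in \eqref{key} is $2+O(1/h)$, which proves the lemma.
\end{proof}

\subsubsection{The Airy kernel.}

\begin{theorem}\label{airy}
Under Assumption \ref{soft}, let $\eta=N/(2\sigma(s)h^2)\asymp n^{-1/3}$. Uniformly for
$u,v$ in compact subsets of $\mathbb R$,
\begin{align}
\frac1hK_n\Big(s+\frac uh,s+\frac vh\Big)
&=K_{\Ai}(u,v)-\eta\Ai(u)\Ai(v)+O(n^{-2/3}),\label{airy1}\\
\frac1{\tilde h}K_n\Big(\tilde s+\frac u{\tilde h},\tilde s+\frac v{\tilde h}\Big)
&=K_{\Ai}(u,v)+O(n^{-2/3}).\label{airy2}
\end{align}
\end{theorem}

\begin{proof}
For $x=s+u/h$, put $\tau(u)=\sigma(x)/\sigma(s)$ and
$\psi(u)=\sqrt{h\sigma(s)/\kappa}\,\varphi(x)$, so that $\psi=Y/\sqrt\tau$. Equation
\eqref{Kphi} becomes
\begin{equation}\label{rescaled}
\frac1hK_n\Big(s+\frac uh,s+\frac vh\Big)=[\psi,\tau\psi'](u,v)-\eta\,\psi(u)\psi(v).
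\end{equation}
In $C^2$ on compact intervals we have $\tau=1+O(1/h)$ and, by Lemmas \ref{shape} and
\ref{constant}, $\psi=\pm\Ai+O(1/h)$. Since $K_{\Ai}=[\Ai,\Ai']$, inequality
\eqref{bracket} gives \eqref{airy1}.

For \eqref{airy2}, let $d=h(\tilde s-s)$, which is $O(n^{-1/3})$ by \eqref{scale}. From
$R(\tilde s)=-N\sigma(\tilde s)/2-1$ we get $q(d)=-\eta+O(n^{-4/3})$, so
$d=-\eta+O(n^{-4/3})$ by \eqref{window}. The point $\tilde s+u/\tilde h$ thus has
coordinate $u-\eta+O(1/n)$ in \eqref{airy1}. By \eqref{airyint},
\[
K_{\Ai}(u-\eta,v-\eta)=K_{\Ai}(u,v)+\eta\Ai(u)\Ai(v)+O(\eta^2),
\]
and the terms of order $\eta$ cancel.
\end{proof}

\begin{remark}
By \eqref{airy1}, the exponent $1/3$ is optimal for the center $s$. Note also that the
explicit approximation to $h^3$ printed in the arXiv version of \cite{Col} has its factor
$2$ in the denominator. The definition of $h$ given there, which is the one used here,
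puts it in the numerator, by \eqref{scale}.
\end{remark}

Collins deduced the convergence of the largest eigenvalues when $a=b$, using a tail bound
of Ledoux. For unequal parameters see \cite{Joh,HM}. The tail bound that is needed also
follows directly from Lemma \ref{kernel}.

\begin{proposition}
Under Assumption \ref{soft}, let $\lambda_1>\lambda_2>\cdots$ be the points of the process
with kernel $K_n$. For each $k$, the vector $(h(\lambda_i-s))_{i\le k}$ converges in law to
the $k$ largest points of the Airy process.
\end{proposition}

\begin{proof}
Locally uniform convergence of kernels gives joint convergence of the numbers of points in
bounded intervals, by Hadamard's inequality and dominated convergence in the Fredholm
series. It remains to show that no point escapes to $+\infty$. On $[s,1)$ we have
$\varphi(\sigma\varphi')'\ge0$ by \eqref{ode}, so \eqref{Kphi} gives
\[
\kappa K_n(x,x)\le\sigma\varphi'^2-\varphi(\sigma\varphi')'\le(\sigma\varphi\varphi')'.
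\]
As $a>0$, the function $\sigma\varphi\varphi'$ vanishes at $1$. For $L\ge0$, the expected
number of points beyond $s+L/h$ is therefore at most $-\tau(L)\psi(L)\psi'(L)$. This tends
to $-\Ai(L)\Ai'(L)$, which is arbitrarily small for large $L$.
\end{proof}

\subsection{The hard edge.}

As in \cite{Col}, we use the hypergeometric series of $p$. By \eqref{Kp}, it suffices to
estimate one series in one variable.

\begin{theorem}\label{bessel}
Fix $b\ge0$ and let $H=2n(n+a)$. Uniformly for $a\ge0$ and for $u,v$ in compact subsets of
$[0,\infty)$,
\[
\frac1HK_n\Big(-1+\frac uH,-1+\frac vH\Big)=F_b(u,v)+O(n^{-1}).
\]
\end{theorem}

\begin{proof}
The classical series and norm of the Jacobi polynomials
\cite[(4.1.3), (4.21.2), (4.3.3)]{Sze} read $p(-1+u/H)=p(-1)G_n(u)$, where
\begin{gather*}
G_n(u)=\sum_{k\ge0}\theta_0\cdots\theta_{k-1}\frac{(-u/4)^k}{k!\,(b+1)_k},\qquad
\theta_j=\Big(1-\frac jn\Big)_+\Big(1+\frac{b+1+j}{n+a}\Big),\\
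p(-1)^2=\frac\kappa{2^{a+b+1}\Gamma(b+1)^2}\,
\frac{\Gamma(n+b+1)}{\Gamma(n+1)}\,\frac{\Gamma(n+a+b+1)}{\Gamma(n+a+1)}.
\end{gather*}
Let $G$ be the same series with every $\theta_j$ replaced by $1$, and put
$m(u)=(u/4)^{b/2}/\Gamma(b+1)$. Then $J_b(\sqrt u)=m(u)G(u)$. Since $um'=\frac b2m$,
\[
F_b(u,v)=[mG,u(mG)'](u,v)=m(u)m(v)\,[G,uG'](u,v).
\]

We have $\max(0,1-j/n)\le\theta_j\le1+(b+1)/n$, and telescoping gives
\[
|\theta_0\cdots\theta_{k-1}-1|\le k(b+k)(b+2)^k/n.
\]
Hence $G_n=G+O(1/n)$ in $C^2$ on compact intervals. For $x=-1+u/H$ and $y=-1+v/H$,
Equation \eqref{Kp} becomes
\[
\frac{K_n(x,y)}H=\frac{p(-1)^2\sqrt{w(x)w(y)}}\kappa
\Big(\big[G_n,(2-\tfrac uH)uG_n'\big](u,v)-\frac nHG_n(u)G_n(v)\Big).
\]
By \eqref{bracket}, the second factor is $2[G,uG'](u,v)+O(1/n)$. For the first, use
$\Gamma(t+b+1)/\Gamma(t+1)=t^b(1+O(1/t))$ and $w(x)=2^a(u/H)^b(1+O(1/n))$. The latter holds
because $a/H\le1/n$. The first factor is then $\frac12m(u)m(v)(1+O(1/n))$, and the theorem
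follows.
\end{proof}

The opposite edges are obtained by exchanging $a$ and $b$ and replacing $x$ by $-x$.

\section{Concluding remarks.}\label{concl}

\subsection{The same argument in the bulk.}

Let $a,b=O(n)$ and fix $\varepsilon>0$. Now let $s$ be any point of
$[\tilde r+2\varepsilon,\tilde s-2\varepsilon]$, and put
\[
h=\frac{\sqrt{-R(s)}}{\sigma(s)}
=\frac{N\sqrt{(s-\tilde r)(\tilde s-s)}}{2(1-s^2)}\,(1+O(1/n))\asymp n.
\]
Define $Y$ and $q$ by \eqref{defY}. For $|u|\le\varepsilon h$ we have $-q\asymp1$,
$q'=O(1/n)$ and $q=-1+O(|u|/n)$. Sonin's function satisfies $E'=O(E/n)$, so $Y=O(c)$ with
$c=\sqrt{E(0)}$. Variation of constants then gives $Y/c=\sin(u+\theta)+O(\jp u^2/n)$ for
some $\theta\in[0,2\pi)$, with error $O(1/n)$ in $C^2$ on compact intervals.

The proof of Lemma \ref{constant} applies with $\sin(u+\theta)$ in place of $\Ai(u)$, and
with
\[
\int_{\mathbb R}\sin^2u\,\Big(\frac1u-\frac1{u-\pi}\Big)^2du=2\pi
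\]
in place of \eqref{twoairy}. It gives $c^2=1/\pi+O(1/n)$. Since now $\eta=O(1/n)$, Equation
\eqref{rescaled} yields
\[
\frac1hK_n\Big(s+\frac uh,s+\frac vh\Big)=\frac{\sin(u-v)}{\pi(u-v)}+O(n^{-1}).
\]
After a rescaling by $\pi$, this is the bulk theorem \cite[Theorem 4.5]{Col}.

\subsection{Further questions.}

The heavier methods give more than the theorems of \cite{Col}: exponentially weighted error
bounds in \cite{Joh}, and the term of order $n^{-2/3}$ and regimes with $a/n\to\infty$ in
\cite{DGLM}. We have not proved these refinements. Using $k$ zeros in Lemma \ref{zeros}
gives a weight of order $u^{-2k}$, and one may ask whether this leads to an equally short
derivation of the higher corrections.

\end{document}
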